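\documentclass[reqno,a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{ass}{Assumption}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rmrk}{Remark}[section]

\newcommand{\abs}[1]{\left\vert #1\right\vert}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\hr}{\widehat{r}_0}
\newcommand{\hb}{\widehat{\beta}_n^{(p)}}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\tr}{tr}

\title[A short proof for global smoothness estimation]{A short proof of the convergence rates in global smoothness estimation of a Gaussian process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a real Gaussian process with $r_0$ mean-square derivatives, the last one being locally stationary with index $\beta_0$. Blanke and Vial estimate $(r_0,\beta_0)$ from the values of $X$ at the quantiles of an $\alpha$-H\"older density. We give a short, self-contained proof of their asymptotic results, based on the mean value theorem for divided differences and on Euler's identity for homogeneous functions. The exponential bound for the estimator of $r_0$ comes out stronger than the original. The almost sure rate for the estimator of $\beta_0$ is obtained as announced when $\alpha\ge\frac14$. For $\alpha<\frac14$ the announced rate is false in general: we prove it with an additional term $n^{-2\alpha}$, and show that this term is attained.
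\end{abstract}

\maketitle

\section{Introduction}

The accuracy with which a sampled Gaussian process can be interpolated, integrated or predicted by kriging is governed by its regularity, see \citet{St99}. This regularity is rarely known, and it must often be recovered from one path observed at unevenly spaced times. It is described here by the number $r_0$ of mean-square derivatives and by the index $\beta_0\in\,]0,1[$ of the last derivative.

Quadratic variations are the usual tool. For equally spaced data, we refer to \citet{CH94} and \citet{KW97} when $r_0=0$, to \citet{IL97} for smoother processes with stationary increments, and to \citet{BV11} for the estimation of $r_0$. The setting of this paper is that of \citet{BV12}, where both parameters are unknown, the increments need not be stationary and the design need not be uniform. Their two main results are an exponential bound for the probability of missing $r_0$ (their Theorem~3.1) and an almost sure rate for $\beta_0$ (their Theorem~3.2). The proof expands the covariances into multiple Taylor integrals, treats $r_0=0$ separately, identifies limits through Riemann sums, and combines the inequality of \citet{HW71} with a second bound for the trend.

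Later works treat parts of the problem under other hypotheses. \citet{Loh15} obtains strong consistency from divided differences, for stationary processes and designs generated by a $C^2$ map. He restricts the order of the differences to ten, a certain constant having to be checked nonzero for each order. For stationary increments and equally spaced data, \citet{ABLN20} also use Taylor integrals, and they prove that this constant never vanishes by means of the integrated fractional Brownian motion. \citet{Vi15} shortens the probabilistic step, for centered processes, by Gaussian concentration. We know of no other proof of the results of \citet{BV12} in their generality.

We keep the classical division into a mean and a fluctuation, and simplify the argument as follows:
\begin{itemize}
\item[-] all moments and covariances are bounded by the mean value theorem for divided differences, with no integral remainder and no special case $r_0=0$;
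\item[-] the bias is handled by homogeneity, so that no limit has to be computed;
\item[-] the leading constant is seen to be nonzero by counting the zeros of an exponential sum;
\item[-] one Laplace transform controls all deviations, trend included.
\end{itemize}
Apart from calculus, linear algebra and basic probability, only two textbook formulas on divided differences are used.

One correction is unavoidable. The rate announced in Theorem~3.2 of \citet{BV12} does not involve the H\"older exponent $\alpha$ of the design density. We prove that rate for every $\alpha\ge\frac14$. For $\alpha<\frac14$ it can fail even for the Wiener process, and we prove a corrected statement which is valid for all $\alpha$. Our comparisons refer throughout to the arXiv text of \citet{BV12}. Section~\ref{Framework} recalls the model and the estimators, section~\ref{Results} states the results, and the proofs are in section~\ref{Annexes}.

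\section{The framework}\label{Framework}

\subsection{The process and design}

The hypotheses are those of \citet{BV12}. Let $X=\{X(t),\,t\in[0,T]\}$ be a real Gaussian process with mean $\mu$ and covariance $\K$. For a function $F(s,t)$ we write $F^{(q,q)}=\partial_t^q\partial_s^qF$.

\begin{ass}[A\ref{hX}]\label{hX}
There are an integer $r_0\ge0$, a number $\beta_0\in\,]0,1[$ and $p\in\{1,2\}$ with the following properties.
\begin{itemize}
\item[(i)] The mean-square derivative $X^{(r_0)}$ exists.
\item[(ii)] For some positive continuous function $d_0$ on $[0,T]$,
\[
\omega(h):=\sup_{0<\abs{s-t}\le h}\abs{\frac{\E\big(X^{(r_0)}(s)-X^{(r_0)}(t)\big)^2}{\abs{s-t}^{2\beta_0}}-d_0(t)}\xrightarrow[h\to0]{}0.
\]
\item[(iii-$p$)] $\mu\in C^{r_0+1}([0,T])$, and $\K^{(r_0+p,r_0+p)}$ exists off the diagonal, with
\[
\abs{\K^{(r_0+p,r_0+p)}(s,t)}\le D_p\abs{s-t}^{-2(p-\beta_0)}\quad\text{for some constant }D_p.
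\]
\end{itemize}
\end{ass}

We set
\[
H=2(r_0+\beta_0),\qquad \gamma=2(p-\beta_0).
\]
By (ii), $X^{(r_0)}$ is continuous in mean square, so $\omega$ is bounded. Exchanging $s$ and $t$ in (ii) gives
\begin{equation}\label{ed0}
\abs{d_0(s)-d_0(t)}\le2\,\omega(h)\quad\text{if }\abs{s-t}\le h.
\end{equation}

The observation times $0=t_0<\dots<t_n\le T$ are given by $\int_0^{t_k}\psi(s)\,\mathrm{d}s=k\delta_n/T$, where $n\delta_n\le T$, $n\delta_n\to T$, and $\psi$ is a probability density on $[0,T]$.

\begin{ass}[A\ref{hD}]\label{hD}
The density $\psi$ is bounded away from zero and is H\"older continuous with exponent $\alpha\in\,]0,1]$.
\end{ass}

From now on $n$ is large enough. The letters $c$, $C$ denote positive nonrandom constants which may change from line to line. Like the constants in $\cO(\cdot)$, they depend neither on $n$ nor on the indices or nodes under consideration.

The rescaled spacing $g_k:=n(t_{k+1}-t_k)$ equals $n\delta_n/(T\psi(\xi_k))$ for some $\xi_k\in[t_k,t_{k+1}]$. Hence
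\begin{equation}\label{eg}
c\le g_k\le C,\qquad \abs{g_{k+1}-g_k}\le Cn^{-\alpha}.
\end{equation}
Nothing else about the design enters the proofs of the two theorems.

\subsection{The methodology}

For nodes $x=(x_0<\dots<x_r)$, the divided difference of a function $f$ is
\[
[x]f=\sum_{i=0}^r\frac{f(x_i)}{\prod_{j\ne i}(x_i-x_j)}.
\]
We use the recursion and the mean value theorem \citep[see, e.g.,][]{dB05}:
\begin{align}
[x_0,\dots,x_r]f&=\frac{[x_1,\dots,x_r]f-[x_0,\dots,x_{r-1}]f}{x_r-x_0},\label{erec}\\
[x_0,\dots,x_r]f&=\frac{f^{(r)}(\xi)}{r!}\quad\text{for some }\xi\in[x_0,x_r].\label{emvt}
\end{align}
The second formula holds whenever $f$ is $r$ times differentiable on $[x_0,x_r]$. In particular, $[x]$ annihilates polynomials of degree less than $r$.

For positive integers $r$ and $u$, define
\[
D_{r,k}^{(u)}=[t_k,t_{k+u},\dots,t_{k+ru}]X,\qquad
Q_r^{(u)}=\frac1{n-ur+1}\sum_{k=0}^{n-ur}\big(D_{r,k}^{(u)}\big)^2,
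\]
and the normalized variation
\[
S_r^{(u)}=(n/u)^{H-2r}\,Q_r^{(u)}.
\]
For $r=r_0+1$ and $r=r_0+2$, the mean of $S_r^{(u)}$ is of order one and is almost independent of $u$ (Proposition~\ref{pmean}). Thus $Q_r^{(1)}$ should first exceed $n^2$ at $r=r_0+2$, and the comparison of two dilations should reveal $\beta_0$. This leads to the procedure of \citet{BV12}.

\medskip
\noindent Step 1: \textit{Estimation of $r_0$.} Let $m_n$ be integers with $m_n\ge r_0+2$ for large $n$, for instance $m_n\to\infty$. Let $b_n>0$ satisfy $n^{-\varepsilon}b_n\to0$ and $n^{\varepsilon}b_n\to\infty$ for every $\varepsilon>0$. Put
\[
\hr=\min\big\{r\in\{2,\dots,m_n\}:\ Q_r^{(1)}\ge n^2b_n\big\}-2,
\]
and give $\hr$ a fixed value $l_0\notin\mathbb{N}_0$ if there is no such $r$.

\medskip
\noindent Step 2: \textit{Estimation of $\beta_0$.} For fixed positive integers $u<v$, put
\[
\hb=p+\frac{\ln Q_{\hr+p}^{(u)}-\ln Q_{\hr+p}^{(v)}}{2\ln(u/v)},
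\]
with an arbitrary value when this expression is undefined.

\section{Asymptotic results}\label{Results}

We begin with the number of derivatives.

\begin{theo}\label{t1}
Let A\ref{hX} (with $p=1$ or $p=2$) and A\ref{hD} hold. Then, for some $c>0$,
\[
\p(\hr\ne r_0)=\cO\big(e^{-c\varphi_n}\big),\qquad
\E(\hr-r_0)^2=\cO\big(m_n^2\,e^{-c\varphi_n}\big),
\]
where
\[
\varphi_n=\begin{cases}
n&\text{if $p=2$, or $p=1$ and $\beta_0<\frac34$},\\
n/\ln n&\text{if $p=1$ and $\beta_0=\frac34$},\\
n^{4(1-\beta_0)}&\text{if $p=1$ and $\beta_0>\frac34$}.
\end{cases}
\]
\end{theo}

This contains Theorem~3.1 of \citet{BV12}. There the factor $m_n^2$ is $m_n^3$, and for $p=1$ the exponent is $n$, $n/\ln n$ or $n^{2(1-\beta_0)}$ according as $\beta_0$ is below, at or above $\frac12$.

A rate for $\hb$ requires a rate in A\ref{hX}-(ii). We suppose that, for some $\beta_1>0$,
\begin{equation}\label{eb1}
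\omega(h)=\cO(h^{\beta_1}).
\end{equation}
This follows from condition (3.1) of \citet{BV12}, which asks that the difference appearing in A\ref{hX}-(ii), divided by $\abs{s-t}^{\beta_1}$, converge uniformly to a continuous function $d_1(t)$. Set $V_n=\min(n^{\beta_1},W_n)$, with
\[
W_n=\begin{cases}
\sqrt{n/\ln n}&\text{if $p=2$, or $p=1$ and $\beta_0<\frac34$},\\
\sqrt n/\ln n&\text{if $p=1$ and $\beta_0=\frac34$},\\
n^{2(1-\beta_0)}/\ln n&\text{if $p=1$ and $\beta_0>\frac34$}.
\end{cases}
\]

\begin{theo}\label{t2}
Let A\ref{hX} (with $p=1$ or $p=2$), A\ref{hD} and \eqref{eb1} hold. There is a constant $C$ such that
\[
\limsup_{n\to\infty}\ \min(V_n,n^{2\alpha})\,\big|\hb-\beta_0\big|\le C\quad\text{a.s.}
\]
In particular, if $\alpha\ge\frac14$, or more generally if $V_n=\cO(n^{2\alpha})$, then
\begin{equation}\label{eBV}
\limsup_{n\to\infty}\ V_n\,\big|\hb-\beta_0\big|\le C\quad\text{a.s.}
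\end{equation}
\end{theo}

Theorem~3.2 of \citet{BV12} asserts \eqref{eBV} for all $\alpha\in\,]0,1]$. The next result shows that the term $n^{2\alpha}$ can be neither removed nor improved in general.

\begin{pro}\label{pcex}
Let $0<\alpha<\frac14$, $T=1$, $\delta_n=1/n$, $(u,v)=(1,2)$, and let $X$ be a standard Wiener process. There is a density $\psi$ satisfying A\ref{hD} with exponent $\alpha$ such that, for both $p=1$ and $p=2$,
\[
\limsup_{n\to\infty}\ n^{2\alpha}\,\big|\hb-\tfrac12\big|>0\quad\text{a.s.}
\]
\end{pro}

\begin{rmrk}[The case of rough designs]
The Wiener process meets every hypothesis of \citet{BV12}, with $r_0=0$, $\beta_0=\frac12$, $d_0=1$, $d_1=0$ and $\beta_1=1$. Here $V_n=\sqrt{n/\ln n}$, so the upper limit in \eqref{eBV} is infinite for the design of Proposition~\ref{pcex}. In the original proof, the step that fails is the bound $\cO(n^{\beta_1-1})$ for the term called $B_{n3}$, which leaves out the variation between neighboring spacings.
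\end{rmrk}

\section{Annexes}\label{Annexes}

Assumptions A\ref{hX} and A\ref{hD} are in force throughout.

\subsection{Proofs of section~\ref{Framework}}

We write $[x][y]F$ for the result of applying $[x]$ to the first variable of $F$ and $[y]$ to the second. For instance, $\cov([x]X,[y]X)=[x][y]\K$.

\begin{lma}\label{ldd}
Let $0\le q\le r$, and let $x$, $y$ be two sets of $r+1$ nodes whose gaps are at least $h$. Provided the derivatives exist on the sets indicated,
\[
\abs{[x]f}\le\Big(\frac2h\Big)^{r-q}\sup_{[x_0,x_r]}\big|f^{(q)}\big|,\qquad
\abs{[x][y]F}\le\Big(\frac2h\Big)^{2(r-q)}\sup_{[x_0,x_r]\times[y_0,y_r]}\big|F^{(q,q)}\big|.
\]
\end{lma}

\begin{proof}
For the first bound, use \eqref{erec} $r-q$ times and then \eqref{emvt}. For the second, apply the first to $s\mapsto[y]F(s,\cdot)$ and then to $t\mapsto\partial_s^qF(s,t)$.
\end{proof}

Let $\Phi(s,t)=\kappa\abs{s-t}^H$, where the constant $\kappa\ne0$ is chosen so that $\Phi^{(r_0,r_0)}(s,t)=-\frac12\abs{s-t}^{2\beta_0}$, and put
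\[
G(x)=[x][x]\Phi.
\]
On $\{x_0<\dots<x_r\}$, the function $G$ is smooth, invariant under translations and homogeneous of degree $H-2r$. The next lemma says that $d_0\Phi$ acts locally as a generalized covariance of $X$, in the sense of \citet{Ma73}.

\begin{lma}\label{lmom}
Let $r\in\{r_0+1,r_0+2\}$. If the nodes $x_0<\dots<x_r$ lie in $[0,T]$, with gaps at least $h$ and $x_r-x_0\le L$, then
\begin{align}
\E([x]X)^2&\le Ch^{2(r_0-r)}L^{2\beta_0},\label{em1}\\
\abs{\E([x]X)^2-d_0(x_0)G(x)}&\le Ch^{2(r_0-r)}L^{2\beta_0}\,\omega(L).\label{em2}
\end{align}
Moreover, $G(0,1,\dots,r)\ne0$.
\end{lma}

\begin{proof}
Choose a function $M$ with $r_0!\,M^{(r_0)}(s)=\frac12\E\big(X^{(r_0)}(s)\big)^2$, and set
\[
F(s,t)=\E\big(X(s)X(t)\big)-M(s)\,t^{r_0}-M(t)\,s^{r_0}.
\]
Since $r>r_0$, we have $[x][x]F=\E([x]X)^2$. On the other hand,
\[
F^{(r_0,r_0)}(s,t)=-\tfrac12\E\big(X^{(r_0)}(s)-X^{(r_0)}(t)\big)^2.
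\]
On $[x_0,x_r]^2$ this derivative is $\cO(L^{2\beta_0})$. By A\ref{hX}-(ii) and \eqref{ed0}, it differs from $d_0(x_0)\Phi^{(r_0,r_0)}$ by at most $\frac32L^{2\beta_0}\omega(L)$. Lemma~\ref{ldd} with $q=r_0$, applied to $F$ and to $F-d_0(x_0)\Phi$, gives \eqref{em1} and \eqref{em2}.

Now let $a_0,\dots,a_r$ be the coefficients of $[0,1,\dots,r]$. Then $G(0,1,\dots,r)=\kappa f(H)$, where $f(z)=\sum_{i\ne j}a_ia_j\abs{i-j}^z$. The function $f$ is a linear combination of $1^z,\dots,r^z$ whose last coefficient $2a_0a_r$ is nonzero. It therefore has at most $r-1$ real zeros. (This classical count follows by induction: divide by one exponential, differentiate and use Rolle's theorem.) But $f$ vanishes at $z=2,4,\dots,2r-2$, because each monomial of $(s-t)^z$ then has degree less than $r$ in $s$ or in $t$. As $H$ is not an even integer, $f(H)\ne0$.
\end{proof}

\begin{pro}\label{pmean}
Let $r\in\{r_0+1,r_0+2\}$. There are numbers $A_n\in[c,C]$, not depending on $u$, such that for each fixed $u$
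\[
\E S_r^{(u)}=A_n+\cO\big(\omega(C/n)+n^{-2\alpha}+n^{-1}\big).
\]
\end{pro}

\begin{proof}
Write $\tau=H-2r<0$ and $\omega_n=\omega(C/n)$, where $C/n$ bounds all the lengths $t_{k+ur}-t_k$. For $z=(z_0,\dots,z_{ur-1})\in\,]0,\infty[^{ur}$, let
\[
\Gamma(z)=G(s_0,s_u,\dots,s_{ru}),\qquad s_j=\sum_{i<j}z_i^{1/\tau}.
\]
The function $\Gamma$ is smooth and homogeneous of degree one. Along the diagonal its gradient is thus a constant vector $w$, and Euler's identity reads
\[
\sum_iw_i=\Gamma(1,\dots,1)=u^\tau G(0,1,\dots,r).
\]
Expanding $\Gamma$ at the point $(z_0,\dots,z_0)$, we get, uniformly on compact sets,
\begin{equation}\label{eeuler}
\Gamma(z)=\sum_iw_iz_i+\cO\big(\max_i\abs{z_i-z_0}^2\big).
\end{equation}

Put $\zeta_k=d_0(t_k)g_k^\tau$. By \eqref{ed0} and \eqref{eg}, we have $c\le\zeta_k\le C$ and $\zeta_{k+1}-\zeta_k=\cO(\omega_n+n^{-\alpha})$. Using in turn \eqref{em2} with the homogeneity of $G$, then \eqref{ed0} with the homogeneity of $\Gamma$, and then \eqref{eeuler}, we obtain
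\begin{align*}
n^\tau\,\E\big(D_{r,k}^{(u)}\big)^2
&=d_0(t_k)\,\Gamma(g_k^\tau,\dots,g_{k+ur-1}^\tau)+\cO(\omega_n)\\
&=\Gamma(\zeta_k,\dots,\zeta_{k+ur-1})+\cO(\omega_n)\\
&=\sum_iw_i\,\zeta_{k+i}+\cO(\omega_n+n^{-2\alpha}).
\end{align*}
For each $i$, the average of $\zeta_{k+i}$ over $k=0,\dots,n-ur$ is $\overline\zeta+\cO(n^{-1})$, where $\overline\zeta=\frac1n\sum_{k<n}\zeta_k$. This proves the expansion with $A_n=G(0,1,\dots,r)\,\overline\zeta$. Finally, $G(0,1,\dots,r)$ is nonzero by Lemma~\ref{lmom}, and it cannot be negative because $\E S_r^{(u)}\ge0$.
\end{proof}

\subsection{Auxiliary results}

We first bound the covariances.

\begin{lma}\label{lcov}
\textup{(i)} For $r_0+p\le r\le r_0+2$ and fixed $u$,
\[
\big|\cov\big(D_{r,k}^{(u)},D_{r,\ell}^{(u)}\big)\big|\le Cn^{2r-H}(1+\abs{k-\ell})^{-\gamma}.
\]
\textup{(ii)} For $r=r_0+1$ and either value of $p$, the same bound holds with $1-\beta_0$ in place of $\gamma$.
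\end{lma}

\begin{proof}
If $\abs{k-\ell}\le2ur$, both claims follow from \eqref{em1} and the Cauchy--Schwarz inequality. Suppose then that $\ell-k>2ur$. The two sets of nodes, $x$ and $y$, are separated by an interval of length $d=y_0-x_r\ge c(\ell-k)/n$. Lemma~\ref{ldd} with $q=r_0+p$ gives $\abs{[x][y]\K}\le Cn^{2(r-r_0-p)}d^{-\gamma}$. This proves (i), and also (ii) when $p=1$.

For (ii) with $p=2$, we compare each difference with a coarser one, in the spirit of the inequality of \citet{Mar27}. Let $x'$ and $y'$ consist of $r+1$ equally spaced nodes spanning, respectively, the first and the last third of $[x_r,y_0]$. The intervals $I=[x_0,x'_r]$ and $J=[y'_0,y_r]$ have length at most $Cd$ and lie at distance $d/3$. By \eqref{emvt},
\[
\abs{[x]f-[x']f}\le Cd\,\sup_I\big|f^{(r+1)}\big|,
\]
and likewise for $y$, $y'$ on $J$. Applying this to each variable of $\K$ and using (iii-2),
\[
\abs{\cov\big([x]X-[x']X,\,[y]X-[y']X\big)}\le Cd^2d^{2\beta_0-4}=Cd^{2\beta_0-2}.
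\]
By \eqref{em1}, the $L^2$ norms of $[x]X$ and $[y]X$ are $\cO(n^{1-\beta_0})$, and those of $[x']X$ and $[y']X$ are $\cO(d^{\beta_0-1})$. We expand the covariance and apply the Cauchy--Schwarz inequality to the three terms containing $x'$ or $y'$. Since $d^{\beta_0-1}\le Cn^{1-\beta_0}$, this gives $\abs{\cov([x]X,[y]X)}\le Cn^{1-\beta_0}d^{\beta_0-1}$, and (ii) follows.
\end{proof}

The next lemma is a standard bound for noncentral chi-square variables, see \citet{LM00} and \citet{Bi01} for versions of it. We include the proof.

\begin{lma}\label{lexp}
Let $Z$ be a Gaussian vector with covariance matrix $\Sigma$, and let $S=\abs Z^2$. Suppose that $\lambda>0$ bounds the eigenvalues of $\Sigma$, and that $\sigma>0$ satisfies $\sigma^2\ge2\tr(\Sigma^2)+4\lambda\abs{\E Z}^2$. Then, for all $\eta>0$,
\[
\p\big(S<\E S-2\sigma\sqrt\eta\big)\le e^{-\eta},\qquad
\p\big(S>\E S+2\sigma\sqrt\eta+4\lambda\eta\big)\le e^{-\eta}.
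\]
The condition on $\sigma$ holds in particular if $\sigma^2\ge4\lambda\,\E S$.
\end{lma}

\begin{proof}
After a rotation, the coordinates of $Z$ are independent. For a coordinate $\xi$ with mean $a$ and variance $\nu\le\lambda$, and for any real $\theta\le1/(4\lambda)$,
\[
\ln\E e^{\theta(\xi^2-\E\xi^2)}=-\frac{\ln(1-2\theta\nu)+2\theta\nu}2+\frac{2\theta^2\nu a^2}{1-2\theta\nu}\le\theta^2(2\nu^2+4\lambda a^2),
\]
because $-\ln(1-y)-y\le y^2$ for $y\le\frac12$. Hence $\E e^{\theta(S-\E S)}\le e^{\theta^2\sigma^2}$. Markov's inequality gives the first bound with $\theta=-\sqrt\eta/\sigma$, and the second with $\theta=\min\big(\sqrt\eta/\sigma,1/(4\lambda)\big)$. The last claim follows from $\tr(\Sigma^2)\le\lambda\tr\Sigma$.
\end{proof}

As in \citet{BV12}, we bound the eigenvalues of $\Sigma$ by its largest absolute row sum. Set
\[
\rho_n(a)=\frac1n\sum_{i=1}^ni^{-a}\qquad(a>0).
\]
This is of order $n^{-a}$, $n^{-1}\ln n$ or $n^{-1}$ according as $a<1$, $a=1$ or $a>1$. Distinguishing $\gamma<\frac12$, $\gamma=\frac12$ and $\gamma>\frac12$, we find the rates of section~\ref{Results}:
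\begin{equation}\label{erates}
\rho_n(2\gamma)\le C/\varphi_n,\qquad
\sqrt{\rho_n(2\gamma)\ln n}+\rho_n(\gamma)\ln n\le C/W_n.
\end{equation}

\begin{pro}\label{pdev}
For $r_0+p\le r\le r_0+2$ and fixed $u$, Lemma~\ref{lexp} applies to $S=S_r^{(u)}$ with $\lambda=C\rho_n(\gamma)$ and $\sigma^2=C\rho_n(2\gamma)$.
\end{pro}

\begin{proof}
Take $Z_k=(n/u)^{H/2-r}(n-ur+1)^{-1/2}D_{r,k}^{(u)}$. By Lemma~\ref{lcov}-(i), $\abs{\Sigma_{k\ell}}\le Cn^{-1}(1+\abs{k-\ell})^{-\gamma}$. So the absolute row sums of $\Sigma$ are $\cO(\rho_n(\gamma))$, and $\tr(\Sigma^2)=\cO(\rho_n(2\gamma))$. Lemma~\ref{ldd}, applied to $\mu$ with $q=r_0+1$, gives $\abs{\E Z}^2\le Cn^{2\beta_0-2}$. It remains to check that $n^{2\beta_0-2}\rho_n(\gamma)\le C\rho_n(2\gamma)$. For $p=1$ this holds because $n^{2\beta_0-2}=n^{-\gamma}\le i^{-\gamma}$ when $i\le n$. For $p=2$, both $\rho_n(\gamma)$ and $\rho_n(2\gamma)$ are of order $n^{-1}$.
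\end{proof}

\subsection{Proofs of section~\ref{Results}}

\begin{proof}[Proof of Theorem~\ref{t1}]
If $\hr\ne r_0$, then either $Q_r^{(1)}\ge n^2b_n$ for some $r$ with $2\le r\le r_0+1$, or $Q_{r_0+2}^{(1)}<n^2b_n$.

Let $r\le r_0+1$, and write $Q_r^{(1)}=\abs Z^2$ with $Z_k=(n-r+1)^{-1/2}D_{r,k}^{(1)}$. We claim that
\[
\E Q_r^{(1)}\le Cn^{2-2\beta_0}\quad\text{and that one may take}\quad\lambda=Cn^{1-\beta_0}.
\]
For $r=r_0+1$, this follows from \eqref{em1} and Lemma~\ref{lcov}-(ii), the absolute row sums being $\cO\big(n^{2-2\beta_0}\rho_n(1-\beta_0)\big)$. For $r\le r_0$, apply Lemma~\ref{ldd} with $q=r$ to $\E(X(s)X(t))$. It gives $\tr\Sigma\le\E Q_r^{(1)}\le\sup_t\E(X^{(r)}(t))^2\le C$, which is stronger than the claim. Now use Lemma~\ref{lexp} with $\sigma^2=Cn^{3-3\beta_0}$ and $\eta=n$. Outside an event of probability at most $e^{-n}$, we get $Q_r^{(1)}\le Cn^{2-\beta_0}<n^2b_n$.

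Next, $Q_{r_0+2}^{(1)}<n^2b_n$ means that $S_{r_0+2}^{(1)}<n^{2\beta_0-2}b_n$. This threshold tends to zero, whereas $\E S_{r_0+2}^{(1)}\ge c$ by Proposition~\ref{pmean}. By Proposition~\ref{pdev} and the lower tail bound, the probability is at most $\exp(-c/\rho_n(2\gamma))$.

With \eqref{erates} and $\varphi_n\le n$, this proves the first assertion. The second follows since $\abs{\hr-r_0}\le Cm_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
Let $r=r_0+p$. We use Theorem~\ref{t1}, Proposition~\ref{pdev} with $\eta=2\ln n$, and \eqref{erates}. By the Borel--Cantelli lemma, almost surely for all large $n$, we have $\hr=r_0$, and both $S_r^{(u)}$ and $S_r^{(v)}$ are within $C/W_n$ of their means. These means lie in $[c,C]$ by Proposition~\ref{pmean}. Therefore
\begin{equation}\label{efinal}
2\ln(u/v)\,\big(\hb-\beta_0\big)=\ln\frac{S_r^{(u)}}{S_r^{(v)}}=\ln\frac{\E S_r^{(u)}}{\E S_r^{(v)}}+\cO(W_n^{-1}),
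\end{equation}
with a nonrandom constant. By Proposition~\ref{pmean} and \eqref{eb1}, the last logarithm is $\cO(n^{-\beta_1}+n^{-2\alpha}+n^{-1})$. This gives the first assertion, and \eqref{eBV} follows because $V_n\le\sqrt n$.
\end{proof}

Both theorems are now proved. It remains to construct the counterexample.

\begin{proof}[Proof of Proposition~\ref{pcex}]
Consider the Weierstrass function
\[
g(s)=1+\varepsilon\sum_{j\ge1}2^{-j\alpha}\sin(2^j\pi s),
\]
with $\varepsilon>0$ so small that $\frac12\le g\le\frac32$. Splitting the series where $2^j$ passes $1/\abs{s-t}$ shows that $\abs{g(s)-g(t)}\le C\abs{s-t}^\alpha$. The primitive $\phi(t)=\int_0^tg(s)\,\mathrm{d}s$ is a $C^1$ diffeomorphism of $[0,1]$, and the density $\psi=(\phi^{-1})'=1/(g\circ\phi^{-1})$ satisfies A\ref{hD}. For this design $t_k=\phi(k/n)$, so $g_k$ is the mean value of $g$ on $[\frac kn,\frac{k+1}n]$.

Let $n$ be a power of $2$. The square wave $\operatorname{sign}\sin(n\pi s)$ has the Fourier series $\frac4\pi\sum_{m\text{ odd}}m^{-1}\sin(mn\pi s)$, so it is orthogonal on $[0,1]$ to every term of $g$ except the one with $2^j=n$. Thus
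\[
\frac1n\sum_{k=0}^{n-1}(-1)^kg_k=\int_0^1g(s)\operatorname{sign}\sin(n\pi s)\,\mathrm{d}s=\frac{2\varepsilon}\pi\,n^{-\alpha}.
\]
Grouping the terms in pairs and using the Cauchy--Schwarz inequality, we get
\begin{equation}\label{erough}
\frac1n\sum_{k=0}^{n-2}(g_{k+1}-g_k)^2\ge cn^{-2\alpha}.
\end{equation}

For the Wiener process, a first divided difference with gap $a$ has variance $1/a$, and a second divided difference with gaps $a$, $b$ has variance $1/(ab(a+b))$. Put $\overline g_k=\frac12(g_k+g_{k+1})$, and let $\langle\cdot\rangle$ denote the average over $k$. Up to boundary terms of order $n^{-1}$,
\begin{align*}
\E S_1^{(1)}&=\Big\langle\frac1{g_k}\Big\rangle=\Big\langle\frac{\overline g_k}{g_kg_{k+1}}\Big\rangle,&
\E S_1^{(2)}&=\Big\langle\frac1{\overline g_k}\Big\rangle,\\
\E S_2^{(1)}&=\Big\langle\frac1{2\overline g_k\,g_kg_{k+1}}\Big\rangle,&
\E S_2^{(2)}&=\Big\langle\frac1{\overline g_k\overline g_{k+2}(\overline g_k+\overline g_{k+2})}\Big\rangle\le\Big\langle\frac1{2\overline g_k^{\,3}}\Big\rangle.
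\end{align*}
The last step uses $1/(ab(a+b))\le\frac12(ab)^{-3/2}\le\frac14(a^{-3}+b^{-3})$. Since $g_kg_{k+1}=\overline g_k^{\,2}-\frac14(g_{k+1}-g_k)^2$, we also have
\[
\frac1{g_kg_{k+1}}\ge\frac1{\overline g_k^{\,2}}+c\,(g_{k+1}-g_k)^2.
\]
Together with \eqref{erough}, this yields $\E S_p^{(1)}-\E S_p^{(2)}\ge cn^{-2\alpha}-Cn^{-1}$ for $p=1$ and $p=2$. Finally, $W_n^{-1}=\sqrt{\ln n/n}=o(n^{-2\alpha})$ because $\alpha<\frac14$. So \eqref{efinal} shows that, almost surely, $|\hb-\frac12|\ge cn^{-2\alpha}$ whenever $n$ is a sufficiently large power of $2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Aza\"is et~al.(2020)]{ABLN20}
Aza\"is, J.-M., F.~Bachoc, A.~Lagnoux, and T.~M.~N. Nguyen (2020).
Semi-parametric estimation of the variogram scale parameter of a Gaussian process with stationary increments.
\emph{ESAIM Probab. Stat.}~24, 842--882. arXiv:1806.03135.

\bibitem[Birg\'e(2001)]{Bi01}
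Birg\'e, L. (2001).
An alternative point of view on Lepski's method.
In \emph{State of the Art in Probability and Statistics}, IMS Lecture Notes Monogr. Ser.~36, 113--133.

\bibitem[Blanke and Vial(2011)]{BV11}
Blanke, D. and C.~Vial (2011).
Estimating the order of mean-square derivatives with quadratic variations.
\emph{Stat. Inference Stoch. Process.}~14, 85--99.

\bibitem[Blanke and Vial(2012)]{BV12}
Blanke, D. and C.~Vial (2012).
Global smoothness estimation of a Gaussian process from regular sequence designs.
arXiv:1211.2763.

\bibitem[Constantine and Hall(1994)]{CH94}
Constantine, A.~G. and P.~Hall (1994).
Characterizing surface smoothness via estimation of effective fractal dimension.
\emph{J. Roy. Statist. Soc. Ser. B}~56, 97--113.

\bibitem[de~Boor(2005)]{dB05}
de~Boor, C. (2005).
Divided differences.
\emph{Surv. Approx. Theory}~1, 46--69.

\bibitem[Hanson and Wright(1971)]{HW71}
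Hanson, D.~L. and F.~T. Wright (1971).
A bound on tail probabilities for quadratic forms in independent random variables.
\emph{Ann. Math. Statist.}~42, 1079--1083.

\bibitem[Istas and Lang(1997)]{IL97}
Istas, J. and G.~Lang (1997).
Quadratic variations and estimation of the local H\"older index of a Gaussian process.
\emph{Ann. Inst. H. Poincar\'e Probab. Statist.}~33, 407--436.

\bibitem[Kent and Wood(1997)]{KW97}
Kent, J.~T. and A.~T.~A. Wood (1997).
Estimating the fractal dimension of a locally self-similar Gaussian process by using increments.
\emph{J. Roy. Statist. Soc. Ser. B}~59, 679--699.

\bibitem[Laurent and Massart(2000)]{LM00}
Laurent, B. and P.~Massart (2000).
Adaptive estimation of a quadratic functional by model selection.
\emph{Ann. Statist.}~28, 1302--1338.

\bibitem[Loh(2015)]{Loh15}
Loh, W.-L. (2015).
Estimating the smoothness of a Gaussian random field from irregularly spaced data via higher-order quadratic variations.
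\emph{Ann. Statist.}~43, 2766--2794.

\bibitem[Marchaud(1927)]{Mar27}
Marchaud, A. (1927).
Sur les d\'eriv\'ees et sur les diff\'erences des fonctions de variables r\'eelles.
\emph{J. Math. Pures Appl.}~6, 337--425.

\bibitem[Matheron(1973)]{Ma73}
Matheron, G. (1973).
The intrinsic random functions and their applications.
\emph{Adv. in Appl. Probab.}~5, 439--468.

\bibitem[Stein(1999)]{St99}
Stein, M.~L. (1999).
\emph{Interpolation of Spatial Data: Some Theory for Kriging}.
Springer, New York.

\bibitem[Viitasaari(2015)]{Vi15}
Viitasaari, L. (2015).
Sufficient and necessary conditions for limit theorems for quadratic variations of Gaussian sequences.
arXiv:1502.01370.

\end{thebibliography}

\end{document}
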